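\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Hh}{\mathbb H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcB}{\mathcal B}
\newcommand{\Ak}{\mathcal A_k}
\newcommand{\Akn}{\mathcal A_k^{\mathrm n}}
\newcommand{\mfn}{\mathfrak n}
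\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\peter}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bessel periods and lattice points]{Bessel Periods on $U(2,1)\times U(1,1)$, Lattice Points and Non-Vanishing of Central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Michel, Ramakrishnan and Yang on the second moment of Bessel periods of holomorphic forms on $U(2,1)\times U(1,1)$, and on the first moment and non-vanishing of the central values $L(1/2,\pi_E\times\pi'_E)$. We use their relative trace formula, but the only orbital integral we evaluate is that of the identity. Schur's test reduces the rest of the geometric side to counting pairs of vectors in a plane lattice. The argument covers every even weight $k\geq 10$ and needs no lower bound on the level of $\pi'$.
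\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

One way to find non-zero central values in a family of automorphic $L$-functions is to evaluate a weighted average of them. For modular forms of large prime level, Duke \cite{Duke} did this with the Petersson formula. Ramakrishnan and Rogawski \cite{RR} obtained such an average from a relative trace formula, and Feigon and Whitehouse \cite{FW} did so over totally real fields. Michel, Ramakrishnan and Yang \cite{MRY} took the method to the pair $U(2,1)\times U(1,1)$, where the $L$-functions have degree twelve. Their proof rests on a long case-by-case study of local orbital integrals. We show here that this study can be avoided.

\subsection{The first moment}
Let $E$ be a fixed imaginary quadratic field, and let $G=U(2,1)\supset G'=U(1,1)$ be the quasi-split unitary groups of $E/\Qq$.

\subsubsection{The assumptions}\label{assumptions}
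Let $k\geq10$ be even. Let $N$ be $1$ or a prime inert in $E$, and let $N'$ be $1$ or a prime split in $E$.
\begin{itemize}
\item[--] $\pi'$ is a cuspidal representation of $G'(\Aa)$ with trivial central character. It is holomorphic of weight $k$, unramified outside $N'$, and Steinberg at $N'$ if $N'>1$.
\item[--] $\Ak(N)$ is the set of cuspidal representations $\pi$ of $G(\Aa)$ with trivial central character such that $\pi_\infty$ is the holomorphic discrete series $D^\Lambda$ of \S\ref{secarch}, $\pi$ is unramified outside $N$, and $\pi_N$ has an Iwahori-fixed vector if $N>1$.
\item[--] $\Akn(N)\subset\Ak(N)$ consists of the $\pi$ that are Steinberg at $N$, with $\Akn(1)=\Ak(1)$.
\end{itemize}

\subsubsection{The results}
We write $\pi_E,\pi'_E$ for the base changes to $\GL_3/E$ and $\GL_2/E$, and $L(s,\Ad,\pi_E)$, $L(s,\Ad,\pi'_E)$ for the adjoint $L$-functions of $\pi,\pi'$. Archimedean factors are omitted.

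\begin{thm}\label{thmA}
There is $C=C(E,N')$ such that, if $k+N\geq C$ and either $N=1$ or $N\geq C$, then
$$\frac1{|\Akn(N)|}\sum_{\pi\in\Akn(N)}\frac{L(1/2,\pi_E\times\pi'_E)}{L(1,\Ad,\pi_E)L(1,\Ad,\pi'_E)}\asymp_{E,N'}1 .$$
\end{thm}

\begin{thm}\label{thmNV}
Let $\delta<1/76$, or $\delta<6/65$ if $k>32$. Under the hypotheses of Theorem \ref{thmA},
$$|\{\pi\in\Akn(N):L(1/2,\pi_E\times\pi'_E)\neq0\}|\gg_{E,N',\delta}(kN)^\delta .$$
\end{thm}

\subsection{$L$-functions and Bessel periods}
Both theorems come from an asymptotic formula for the periods
$$\mcP(\vphi,\vphi')=\int_{G'(\Qq)\backslash G'(\Aa)}\vphi(x)\ov{\vphi'(x)}\,dx .$$
Here $\vphi'\in\pi'$ is the newform of norm one, and $\vphi$ runs over the orthonormal family $\mcB_k(N)$ of \S\ref{secRTF}. The Hecke eigenvalues $\lambda_\vphi(\ell)=\lambda_\pi(\ell)$ and $\lambda_{\pi'}(\ell)$ are defined in \S\ref{sectrees}. Let $Z$ be the centre of $G$. Let $d_\Lambda\asymp k^3$ and $d_k=k-1$ be the formal degrees of $\pi_\infty$ and $\pi'_\infty$, and put
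$$X=\frac{d_\Lambda}{d_k}\prod_{p\mid N}(p^2-p+1)\prod_{p\mid N'}\frac1{p^2-1}\asymp\Big(\frac{kN}{N'}\Big)^2 .$$

\begin{thm}\label{thmB}
Let $\ell\geq1$ be prime to $N$ and divisible only by inert primes, and put $Q=\ell N'$. Then
\begin{equation}\label{eqB}
\sum_{\vphi\in\mcB_k(N)}\lambda_\vphi(\ell)\,|\mcP(\vphi,\vphi')|^2=\frac{X}{\vol[Z]}\Big(\frac{\lambda_{\pi'}(\ell)}{\ell}+O_{E,\eps}(\mathcal R)\Big),
\end{equation}
where
$$\mathcal R=(kQ)^\eps\frac{N'^2}{kN}+Q^{4+\eps}\Big(1+\frac N{Q^2}\Big)^{-(k-9)/4}.$$
In particular, for fixed $\delta>0$ the error is $o(1/\ell)$ as $kN\to\infty$ in the range
\begin{equation}\label{range}
Q^2\leq(kN)^{1-\delta},\qquad k\geq 9+16/\delta .
\end{equation}
\end{thm}

The range \eqref{range} covers both stable ranges of \cite[Theorem 1.3]{MRY}. In the first, $Q^2\le N^{1-\delta}$ and $k\geq C(1+1/\delta)$, and we may take $C=16$. In the second, $Q^2\leq k^{1-\delta}$ and $N\le 2^{4k}$, so that $k\to\infty$.

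\subsection{Quantitative non-vanishing}
To pass from the moment to Theorem \ref{thmNV}, we show that no single representation carries much of it.

\begin{thm}\label{thmU}
With $\delta$ as in Theorem \ref{thmNV}, every $\pi\in\Ak(N)$ satisfies
$$w_\pi:=\sum_{\vphi\in\mcB_k(N)\cap\pi}|\mcP(\vphi,\vphi')|^2\ll_{E,N',\delta}(kN)^{2-\delta}.$$
\end{thm}

\begin{remark}
Theorems \ref{thmA}--\ref{thmU} have the same numbers in \cite{MRY}, where $k>32$, and $N'\geq10^6$ if $N'>1$. Our conventions compare with theirs as follows.
\begin{itemize}
\item[--] The weight $\Lambda=(-k,k/2)$ and the family $\Ak(N)$ are those of \cite[\S5]{MRY}.
\item[--] The constant in \eqref{eqB} depends on the Haar measures. With ours, $1/\vol[Z]=|\mcO_E^\times|/h$, where $h$ is the class number of $U(1)$; in \cite{MRY} the constant is $|\mcO_E^\times|$. The formal degree $d_\Lambda$ is proportional to $(k-1)(k+2)(k-4)$; the last factor is printed there as $k-6$.
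\item[--] At every $p$, ``unramified'' refers to the group called $G(\Zz_p)$ in \cite[\S4.2]{MRY}. If $2$ ramifies, a separate subgroup at $2$ is also described there. The evaluation of the main term needs this subgroup to contain $G'(\Zz_2)$, so we keep $G(\Zz_2)$.
\end{itemize}
\end{remark}

\begin{remark}
The unipotent error term in \cite[Theorem 11.1]{MRY} is better than the first term of $\mathcal R$ in $\ell$ and $N'$, and it carries a factor $2^{-4k}$. We do not recover that bound, and the four theorems do not need it. The factor $2^{-4k}$ appears to come from an inverted power of $2$ in the duplication formula in \cite[\S8.2]{MRY}. Without it the saving in the weight is $1/k$, as it is here.
\end{remark}

\subsection{Relations to other works}
The test function, its matrix coefficient \eqref{coef}, the evaluation of the identity term and the plan of deducing non-vanishing by amplification are from \cite{MRY}. The amplifier goes back to Duke, Friedlander and Iwaniec \cite{DFI}. The congruence that makes the regular terms small for large $N$ is the stability phenomenon of \cite{MR,FW,MRY}.

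The idea of bounding the geometric side by Cauchy--Schwarz, rather than orbit by orbit, is used by Nelson \cite{Nel} for anisotropic unitary groups and compactly supported test functions. In our case the quotient has cusps and the test function has unbounded support. We control the mass of $\vphi'$ in the cusp by a Rankin--Selberg integral, as is usual in work on equidistribution such as \cite{HS}. The zeta integral at $N'$ is a simple case of the method of unipotent translates; see Booker, Krishnamurthy and Lee \cite{BKL}.

For other recent approaches to non-vanishing, see Ioos, Lu, Ma and Marinescu \cite{ILMM} on relative Poincar\'e series, and Wen \cite{Wen}, who varies the smaller group in a pair of definite orthogonal groups.

We use no result of \cite{MRY}. The deep inputs are the same as there: the Ichino--Ikeda formula, temperedness, and the Hoffstein--Lockhart bound. We also quote a local identity for general linear groups in \S\ref{seclocal}. The size of $\Akn(N)$, which \cite{MRY} states without proof, is derived in the Appendix from theorems of Borel and Gelander.

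\subsection{Idea of Proofs and Structure of the Paper}
The group $G'$ fixes a unit vector $e_0$, so $G/G'$ is the sphere of unit vectors $\beta e_0+w$ with $w\perp e_0$. The terms of the trace formula with $w=0$ give the main term. In the others we use
$$2|\vphi'(x)\vphi'(y)|\leq|\vphi'(x)|^2+|\vphi'(y)|^2.$$
This leaves an integral of the test function over \emph{one} copy of $G'$. At a finite place that integral is essentially the characteristic function of a lattice. At infinity it is a constant times
$$\Big(\frac{2|\beta|}{1+|\beta|^2+\|w\|^2}\Big)^{k/2}.$$
A lattice vector $w$ is a pair of vectors in a unimodular plane lattice. Independent pairs give the regular terms, and their number is bounded uniformly, even in the cusp. Dependent pairs give the unipotent terms, and their sum is bounded by an Eisenstein series on $\SL_2$.

Sections \ref{secnot} and \ref{secdata} fix the data. Section \ref{secspec} treats the spectral side, and Section \ref{secgeo} proves Theorem \ref{thmB}. Theorem \ref{thmA} is proved in Section \ref{secnew}, and the other two theorems in Section \ref{secamp}.

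\section{\bf Notations}\label{secnot}

We write $[H]=H(\Qq)\backslash H(\Aa)$. Implied constants may depend on $E$ and on $\eps>0$, whose value may change from line to line.

\subsection{The Hermitian space and its unitary group}
Let $\mcO$ be the ring of integers of $E$ and $D$ its discriminant. Give $W=E^2=Ee_1\oplus Ee_2$ the Hermitian form
$$\peter{w,w'}=\det(w,\ov{w'})/\sqrt D .$$
Let $V=W\oplus Ee_0$, with $e_0\perp W$ and $\peter{e_0,e_0}=1$. Then $G=U(V)$, the stabilizer of $e_0$ is $G'=U(W)$, and the stabilizer of $Ee_0$ is $H=Z\times G'$. Over $\Qq$, $\Qq_v$ or $\Aa$, the elements of $G'$ are the products
\begin{equation}\label{ag}
ag,\qquad a\in\mathrm{Res}_{E/\Qq}\mathbb G_m,\quad g\in\GL_2,\quad a\ov a\det g=1 .
\end{equation}

Put $L'=\mcO^2$ and $L=L'\oplus\mcO e_0$. Let $K_p\subset G(\Qq_p)$ be the stabilizer of $L_p$, and let $K'_p=K_p\cap G'$. We give volume one to $K_p$, $K'_p$, $K_p\cap Z$ and $Z(\Rr)$. The measure on $G'(\Rr)$ is fixed by \eqref{disc} below, and that on $G(\Rr)$ is arbitrary but fixed. For an open compact subgroup $U$ we write $\bfe_U=\mathbf 1_U/\vol U$. It acts as the orthogonal projection onto the $U$-fixed vectors.

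\subsection{Trees and spherical functions}\label{sectrees}
Let $p$ be inert or ramified, let $\varpi$ be a uniformizer of $E_p$, and let $A_n=\diag(\varpi^n,\ov\varpi^{-n})\in G'(\Qq_p)$. We use the following standard facts \cite{Tits}. The group $G(\Qq_p)$ acts on its tree $\mcT$, and $K_p$ is the stabilizer of a vertex $o$. The orbit of $o$ consists of the \emph{even} vertices, those at even distance from $o$, and
$$K_pA_nK_p=\{g:\operatorname{dist}(o,go)=2n\}.$$
The same holds for $G'(\Qq_p)$, $K'_p$ and a subtree $\mcT'\ni o$. Even vertices have $q_0+1$ neighbours and odd ones have $q_1+1$, where $(q_0,q_1)$ is given by
$$\begin{array}{c|cc}&\mcT&\mcT'\\\hline p\text{ inert}&(p^3,p)&(p,p)\\ p\text{ ramified}&(p,p)&(p,1)\end{array}$$

Put $q=\sqrt{q_0q_1}$. The number of vertices at distance $2n$ from $o$ is $v_0=1$, and $v_n=(1+q_0^{-1})q^{2n}$ for $n\ge1$. Let $\xi$ be a spherical unit vector in an irreducible tempered representation, and put $\omega_n=\peter{A_n\xi,\xi}$. Macdonald's formula \cite{Mac} says that, for some $a$ with $|a|=1$,
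\begin{equation}\label{mac1}
\sum_{n\geq0}v_n\omega_nY^n=\frac{(1-Y)(1+q_1Y)}{(1-qaY)(1-q\ov aY)} .
\end{equation}
Equivalently, with a limit if $a=\pm1$,
\begin{equation}\label{mac2}
\omega_n=2\operatorname{Re}\Big(\frac{(1-\ov a/q)(1+q_1\ov a/q)}{(1+q_0^{-1})(1-\ov a^2)}\Big(\frac aq\Big)^n\Big).
\end{equation}
For $G'$ we write $\xi',v'_n,\omega'_n,b$ in place of $\xi,v_n,\omega_n,a$.

Now let $p$ be inert. The normalized Hecke eigenvalues are
$$\lambda_\pi(p^r)=p^{-2r}v_r\omega_r,\qquad\lambda_{\pi'}(p^r)=p^{-r}v'_r\omega'_r,$$
extended multiplicatively. By \eqref{mac1} they are real and $O(r+1)$ at $p^r$.

The stabilizer $K^*$ of the lattice $L^*=\mcO_pe_1\oplus p\mcO_pe_2\oplus\mcO_pe_0$ is the stabilizer of a neighbour $o^*\in\mcT'$ of $o$, and $I=K_p\cap K^*$ is the Iwahori subgroup. Counting edges gives
\begin{equation}\label{vols}
\vol I=\frac1{p^3+1},\quad\vol K^*=\frac{p+1}{p^3+1},\quad
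\frac{\vol(I\cap G')}{\vol I}=\frac{\vol(K^*\cap G')}{\vol K^*}=p^2-p+1 .
\end{equation}
By \eqref{mac1}, $v_1\omega_1=p^2(a+\ov a)+p-1$ and $v_1'\omega'_1=p(b+\ov b)+p-1$. Hence $|\omega'_1|\le5/6$, and
\begin{equation}\label{angles}
\|\bfe_{K^*}\xi\|^2=\frac{1+p\omega_1}{p+1}\leq\frac p{p^2-p+1}\leq\frac23,\qquad
\|\bfe_{K^*\cap G'}\xi'\|^2=\frac{1+p\omega'_1}{p+1}\leq\frac4p .
\end{equation}
The Steinberg representation is the only irreducible one with a non-zero $I$-fixed vector killed by $\bfe_{K_p}$ and $\bfe_{K^*}$. Its $I$-fixed vectors form a line \cite{Bor76}.

\section{\bf Choice of Local and Global Data}\label{secdata}

\subsection{The archimedean component}\label{secarch}
Put $m=k/2\geq5$. Let $e_\pm\in W\otimes\Rr=\Cc^2$ be eigenvectors of $\SO(2)$ with $\peter{e_\pm,e_\pm}=\pm1$. Put $\|w_+e_++w_-e_-\|^2=|w_+|^2+|w_-|^2$; this norm is a constant multiple of the Euclidean one. Write $g=(g_{ij})\in G(\Rr)$ in the basis $(e_+,e_0,e_-)$.

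The minimal $K$-type of $D^\Lambda$ is the representation $\sigma(B,d)=(d/\det B)^m\Sym^mB$ of $U(2)\times U(1)$. It is annihilated by $E_{13},E_{23}\in\mathfrak{gl}_3(\Cc)$. The infinitesimal character is $(m-1,1,-m)$, so $d_\Lambda$ is proportional to $(m-2)(m+1)(2m-1)$.

Let $c(g)$ be the matrix coefficient of the unit vector $\xi_\infty=e_0^m$. Factor $g=u^-\kappa u^+$ in $\GL_3(\Cc)$, with $u^\mp$ block lower and upper unipotent and $\kappa$ block diagonal. Then $c(g)=\peter{\sigma(\kappa)\xi_\infty,\xi_\infty}$ by \cite{HC}. Since $g$ is unitary, $\kappa=\diag(B,1/\ov{g_{33}})$, where $B$ is the upper left block of $g$. Thus
\begin{equation}\label{coef}
c(g)=\Big(\frac{g_{22}}{\ov{g_{33}}^{\,2}\det g}\Big)^m,\qquad|c(g)|=\frac{|\peter{ge_0,e_0}|^m}{|\peter{ge_-,e_-}|^{2m}} .
\end{equation}
Unitarity also gives $|g_{22}|^2\leq1+|g_{32}|^2\leq|g_{33}|^2$, so
\begin{equation}\label{dominate}
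|c(g)|\leq|g_{33}|^{-m}\leq|g_{33}|^{-5}.
\end{equation}
The right side is integrable, because $\{|g_{33}|\leq R\}$ has volume $O(R^4)$. We take $f_\infty=d_\Lambda\ov c$.

The restriction of $c$ to $G'(\Rr)$ is the matrix coefficient of the lowest weight vector of $\pi'_\infty$. We normalize the measure on $G'(\Rr)$, a multiple of hyperbolic area on the disc, by
\begin{equation}\label{disc}
\int_{G'(\Rr)}|\peter{he_-,e_-}|^{-2r}dh=\frac1{r-1}\qquad(r>1).
\end{equation}
In particular $\int_{G'(\Rr)}|c|^2=1/d_k$.

\subsection{The non-archimedean components}
If $p^r\|\ell$ with $r\geq1$, let $f_p=p^{-2r}\mathbf 1_{K_pA_rK_p}$. At all other primes let $f_p=\bfe_{U_p}$, where $U_p=K_p$ if $p\nmid NN'$.

At $p=N$ we allow two choices, $U_p=U\in\{I,K^*\}$. The second is used only to remove the oldforms. If $N=1$ there is no choice, and we write $U=I$. In both cases
\begin{equation}\label{orbitN}
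Ue_0\subset L^* .
\end{equation}

At $p=N'=\mfp\ov\mfp$, identify $G(\Qq_p)$ with $\GL(V_\mfp)=\GL_3(\Qq_p)$ using the basis $(e_1,e_2,e_0)$. Put $\mfn=1+p^{-1}E_{13}$ and $U_p=\mfn K_p\mfn^{-1}$. For $z\in Z$ and $h\in G'=\GL_2$ we have
$\mfn^{-1}zh\mfn=z\left(\begin{smallmatrix}h&(he_1-e_1)/p\\0&1\end{smallmatrix}\right)$. Therefore
\begin{equation}\label{stabN'}
U_p\cap H=(K_p\cap Z)\times\{h\in K'_p:he_1\equiv e_1\bmod p\},
\end{equation}
which has volume $1/(p^2-1)$.

Let $g\in U_p$. The $\mfp$-component of $ge_0$ is the last column of $g$, and it lies in $p^{-2}\Zz_p\times p^{-1}\Zz_p\times p^{-1}\Zz_p$. By duality the $\ov\mfp$-component is the last row of $g^{-1}$, and it lies in $\Zz_p\times\Zz_p\times p^{-1}\Zz_p$. Hence
\begin{equation}\label{orbitN'}
U_pe_0\subset\mfp^{-2}L'_p\oplus p^{-1}\mcO_pe_0 .
\end{equation}
If $N'=1$ we put $\mfp=\mcO$. The test function is $f=\prod_vf_v$. It satisfies $|f(g^{-1})|=|f(g)|$.

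\subsection{The automorphic form $\vphi'$}\label{secphi'}
Let $\vphi'=\otimes\xi'_v\in\pi'$ be the unit vector of lowest weight that is fixed by $K'_p$ for $p\neq N'$, and by the upper triangular Iwahori subgroup at $N'$. For $x=ag\in G'(\Aa)$ as in \eqref{ag}, the class of $g$ in $[\PGL_2]$ defines a point $\tau_x\in\Gamma_0(N')\backslash\Hh$.

The forms in $\pi'$ are restrictions of forms in a cuspidal representation $\pi_1$ of $\PGL_2(\Aa)$, and $\pi'_E$ is the base change of $\pi_1$ \cite{LL}, \cite[Ch.~11]{Rog}. In particular $\pi'_E$ is self-dual. The image of $K'_p$ in $\PGL_2(\Zz_p)$ is the whole group if $p\nmid D$. If $p\mid D$ it is the subgroup of index two on which the determinant is a norm. So a twist of $\pi_1$ by a quadratic character of conductor dividing $D$ is generated by a newform $\phi'$ of weight $k$ and level $N'$, and
\begin{equation}\label{classical}
|\vphi'(x)|=\text{const}\cdot(\operatorname{Im}\tau_x)^{k/2}|\phi'(\tau_x)| .
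\end{equation}

\section{\bf The Spectral Side}\label{secspec}

\subsection{The relative trace formula}\label{secRTF}
Since $c$ is integrable, $f_\infty$ acts on $L^2([G])$ as the orthogonal projection onto the closed span of the vectors $\xi_\infty$ in the copies of $D^\Lambda$. The vectors of this space fixed by a given open compact subgroup are square-integrable automorphic forms. They form a finite-dimensional space and are cuspidal \cite{Wal}.

Let $\mcV(U)$ be the space of these forms with trivial central character and level $\prod_pU_p$, where $U_N=U$ and $U_p=K_p$ for $p\mid\ell$. Choose an orthonormal basis of $\mcV(U)$ whose members lie in irreducible representations. For $U=I$ this basis is $\mcB_k(N)$. Put
$$\mcM(U,\ell)=\sum_\vphi\lambda_\vphi(\ell)|\mcP(\vphi,\vphi')|^2,$$
the sum being over the basis.

By \eqref{dominate} the kernel $\sum_{\gamma\in G(\Qq)}f(x^{-1}\gamma y)$ converges locally uniformly. It therefore equals the finite sum $\sum\lambda_\vphi(\ell)\vphi(x)\ov{\vphi(y)}$, taken over forms with any central character. Integration over $[Z]$ selects the trivial one, and so
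\begin{equation}\label{RTF}
\vol[Z]\,\mcM(U,\ell)=\int_{[Z]}\int_{[G']}\int_{[G']}\sum_{\gamma\in G(\Qq)}f(z^{-1}x^{-1}\gamma y)\ov{\vphi'(x)}\vphi'(y)\,dx\,dy\,dz .
\end{equation}

\subsection{The Ichino--Ikeda formula}
The representation $\pi'$ is tempered by Deligne's theorem. The entries of the infinitesimal character of $D^\Lambda$ differ by more than $1$. By the classification in \cite{Rog,Mok}, each $\pi\in\Ak(N)$ therefore has multiplicity one, and $\pi_E$ is an isobaric sum of conjugate self-dual cuspidal representations. These are cohomological up to twist, hence tempered by \cite[Theorem 1.2]{Car}. So $\pi$ is tempered at every place.

For $\pi\in\Akn(N)$, the basis $\mcB_k(N)$ has exactly one member $\vphi=\otimes\xi_v$ in $\pi$. With unit local vectors, put
$$\alpha_v=\int_{G'(\Qq_v)}\peter{h\xi_v,\xi_v}\ov{\peter{h\xi'_v,\xi'_v}}\,dh .$$
Let $S$ consist of $\infty$ and the primes dividing $2DNN'$, and let $\eta$ be the quadratic character of $E$. The Ichino--Ikeda formula is proved in \cite{BPLZZ} and \cite[Theorem 1.1.6.1]{BPCZ}. Together with the unramified calculation \cite[Theorem 2.12]{Har}, it gives
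\begin{equation}\label{II}
|\mcP(\vphi,\vphi')|^2=\frac{c_E}{2^{n}}\cdot\frac{L^S(1,\eta)\zeta^S(2)L^S(3,\eta)\,L^S(1/2,\pi_E\times\pi'_E)}{L^S(1,\Ad,\pi_E)L^S(1,\Ad,\pi'_E)}\prod_{v\in S}\alpha_v .
\end{equation}
Here $c_E>0$ converts our measures to Tamagawa measures, and $n\leq5$ is the total number of isobaric summands of $\pi_E$ and $\pi'_E$.

\begin{prop}\label{propII}
For $\pi\in\Akn(N)$, the quotient on the right below is non-negative, and
$$w_\pi\asymp_{N'}\frac1{kN}\cdot\frac{L(1/2,\pi_E\times\pi'_E)}{L(1,\Ad,\pi_E)L(1,\Ad,\pi'_E)} .$$
\end{prop}

By temperedness, the Euler factors omitted in \eqref{II} lie between two positive absolute constants. Also $\alpha_\infty=1/d_k$ by \S\ref{secarch}. So the proposition follows from the next lemma.

\subsection{The local periods}\label{seclocal}
\begin{lemma}
If $N>1$ then $\alpha_N\asymp1/N$. At the other primes of $S$, $\alpha_p\asymp_p1$.
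\end{lemma}

\begin{proof}
\emph{The case $p=N$.} The coefficient $\peter{g\xi_p,\xi_p}$ is an $I$-invariant function of the edge $g\{o,o^*\}$. Its sum over the edges at any vertex is zero. As the edge moves away from $\{o,o^*\}$, the coefficient is therefore multiplied by $-p^{-3}$ at each even vertex and by $-p^{-1}$ at each odd vertex.

Now $\alpha_p$ is a sum over the edges of $\mcT'$, each of measure $1/(p+1)$. Group the edges by their even endpoint. At each even vertex, the sum of the coefficient over the $p+1$ edges of $\mcT'$ is $1-p^{-2}$ times its value on the innermost one. At distance $2n\geq2$ from $o$, this value is $-p^{3-4n}$ for the $p^{2n-1}$ vertices beyond $o^*$, and $p^{-4n}$ for the other $p^{2n}$. Hence
$$\alpha_p=\frac{1-p^{-2}}{p+1}\Big(1-(p^2-1)\sum_{n\geq1}p^{-2n}\omega'_n\Big).$$
The weights $(p^2-1)p^{-2n}$ have sum $1$, and the first is at least $3/4$. Since $|\omega'_n|\leq1$ and $|\omega'_1|\leq5/6$, the bracket lies in $[1/8,2]$.

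\emph{The other non-split primes.} Here $\alpha_p=\sum_nv'_n\omega'_n\omega_n$. Insert \eqref{mac2} for $\omega_n$, and sum by \eqref{mac1} for $G'$. For inert $p$ and for ramified $p$, respectively, this gives
$$\frac{1-p^{-2}}{1+p^{-3}}\Big|\frac{(1-a/p^2)(1+a/p)}{(1-ab/p)(1-a\ov b/p)}\Big|^2,\qquad
\frac{1-p^{-1}}{1+p^{-1}}\Big|\frac{(1-a/p)(1+b/\sqrt p)}{(1-ab/\sqrt p)(1-a\ov b/\sqrt p)}\Big|^2 .$$
Both are $\asymp1$, since $|a|=|b|=1$.

\emph{The split primes.} Let $\psi$ be an unramified additive character. Realize $\pi_p$ and $\pi'_p$ in their $\psi$-Whittaker models. The inner products are the integrals over $N_2\backslash\GL_2$ and over $\GL_1$, where $N_2$ is the upper unipotent group. For tempered representations, and any vectors $\mcW_1,\mcW'$, one has
$$\int_{\GL_2}\peter{h\mcW_1,\mcW_1}\ov{\peter{h\mcW',\mcW'}}\,dh=c_p|\mathcal Z|^2,\qquad\mathcal Z=\int_{N_2\backslash\GL_2}\mcW_1(h)\ov{\mcW'(h)}\,dh,$$
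where $c_p>0$ depends only on the measures \cite[Proposition 4.10]{Zha}, \cite[\S18.4]{SV}.

Let $\mcW,\mcW'$ be the new vectors with value $1$ at the identity. Their norms are $\asymp1$ by temperedness. If $p\neq N'$, then $\mcW_1=\mcW$ and $\mathcal Z=L(1/2,\pi_p\times\ov{\pi'_p})$, which has absolute value $\asymp1$.

If $p=N'$, then $\mcW_1(h)=\mcW(h\mfn)=\psi(h_{21}/p)\mcW(h)$. Write $h=t\kappa$ with $t=\diag(p^i,p^j)$ and $\kappa\in K'_p$. Then $\mcW(t)=0$ unless $i\geq j\geq0$, and the integral over $\kappa$ is
$$\int_{K'_p}\psi(p^{j-1}\kappa_{21})\ov{\mcW'(t\kappa)}\,d\kappa .$$
Since $\pi'_p$ has no spherical vector, $\int_{K'_p}\mcW'(t\kappa)d\kappa=0$. So the terms with $j\geq1$ vanish. For $j=0$, average over the scalar matrices in $K'_p$. This replaces $\psi(\kappa_{21}/p)$ by $1$ on the Iwahori subgroup and by $-1/(p-1)$ off it. The integral is therefore $\frac p{p-1}\cdot\frac1{p+1}\ov{\mcW'(t)}$.

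Finally $\mcW'(\diag(p^i,1))=p^{-i}$, which cancels the modulus character. If $a_1,a_2,a_3$ are the Satake parameters of $\pi_p$, we get
$$\mathcal Z=\frac p{p^2-1}\sum_{i\geq0}\mcW(\diag(p^i,1,1))=\frac p{p^2-1}\prod_{j=1}^3\Big(1-\frac{a_j}p\Big)^{-1}.$$
Thus $|\mathcal Z|\asymp1/p$.
\end{proof}

\section{\bf The Geometric Side}\label{secgeo}

Write the right side of \eqref{RTF} as $J_{\rm id}+J_{\rm off}$, according as $\gamma$ lies in $H(\Qq)$ or not. Absolute convergence will follow from the bounds below.

\subsection{The identity orbital integral}
\begin{prop}\label{propid}
If $U=I$, then $J_{\rm id}=X\lambda_{\pi'}(\ell)/\ell$. If $U=K^*$, this value is multiplied by a number in $[0,4/N]$.
\end{prop}

\begin{proof}
Unfolding in $z$ and $y$ gives
$$J_{\rm id}=\prod_v\int_{Z(\Qq_v)}\int_{G'(\Qq_v)}f_v(zh)\peter{h\xi'_v,\xi'_v}\,dh\,dz .$$
The factor at infinity is $d_\Lambda/d_k$. At $p^r\|\ell$ it is $p^{-2r}v'_r\omega'_r=\lambda_{\pi'}(p^r)/p^r$. At every other prime $U_p\cap H=(K_p\cap Z)\times(U_p\cap G')$, so the factor is
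$$\frac{\vol(U_p\cap G')}{\vol U_p}\,\|\bfe_{U_p\cap G'}\xi'_p\|^2 .$$
The vector $\xi'_p$ is fixed by $U_p\cap G'$ unless $U_p=K^*$. Now use \eqref{vols}, \eqref{angles} and \eqref{stabN'}.
\end{proof}

\subsection{Reduction to a sum over a lattice}
In $J_{\rm off}$, take absolute values and use $2|\vphi'(x)\vphi'(y)|\leq|\vphi'(x)|^2+|\vphi'(y)|^2$. The substitution $(z,x,y,\gamma)\mapsto(z^{-1},y,x,\gamma^{-1})$ exchanges the two resulting terms. Unfolding in $y$, we get
\begin{equation}\label{schur}
|J_{\rm off}|\leq\int_{[Z]}\int_{[G']}|\vphi'(x)|^2\sum_{\substack{\gamma\in G(\Qq)/G'(\Qq)\\\gamma e_0\notin Ee_0}}\Phi\big((zx)^{-1}\gamma\big)\,dx\,dz,
\end{equation}
where $\Phi=\prod_v\Phi_v$ and $\Phi_v(g)=\int_{G'(\Qq_v)}|f_v(gh)|\,dh$.

For $w\in W\otimes\Rr$ with $\peter{w,w}\leq1$, put
$$t=t(w)=1-\peter{w,w},\qquad\rho(w)=\frac{2\sqrt t}{1+t+\|w\|^2}.$$

\begin{lemma}\label{lemlocal}
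Let $g\in G(\Qq_v)$, and write $ge_0=\beta e_0+w$ with $w\perp e_0$.
\begin{enumerate}
\item At infinity, $\Phi_\infty(g)=\dfrac{d_\Lambda}{m-1}\rho(w)^m$.
\item If $p\nmid\ell$, then $\Phi_p(g)=\dfrac{\vol(U_p\cap G')}{\vol U_p}\,\mathbf 1_{U_pe_0}(ge_0)$.
\item If $p^r\|\ell$, then $\Phi_p(g)\leq2\sum_{j=0}^rp^{-2j}\,\mathbf 1_{p^{-j}L_p}(ge_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $w=w_+e_++w_-e_-$, and let $u$ be the projection of $g^{-1}e_-$ to $W\otimes\Rr$. By \eqref{coef}, $|c(gh)|=|\beta|^m|\peter{he_-,u}|^{-2m}$. We have
$$\peter{u,u}=-1-|\peter{g^{-1}e_-,e_0}|^2=-1-|w_-|^2 .$$
So $u=(1+|w_-|^2)^{1/2}h_0e_-$ for some $h_0\in G'(\Rr)$. By \eqref{disc}, the integral of $|c(gh)|$ is $|\beta|^m(1+|w_-|^2)^{-m}/(m-1)$. Finally $|\beta|^2=t$ and $2(1+|w_-|^2)=1+t+\|w\|^2$.

(2) The set of $h$ with $gh\in U_p$ is a coset of $U_p\cap G'$ if $ge_0\in U_pe_0$, and is empty otherwise.

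(3) The number $p^{2r}\Phi_p(g)$ counts the vertices of $\mcT'$ at distance $2r$ from $g^{-1}o$. An odd vertex of $\mcT'$ has all its $p+1$ neighbours in $\mcT'$. So the vertex of $\mcT'$ nearest to $g^{-1}o$ is an even one, say $h_0o$, at a distance $2j$. The count is zero if $j>r$, and is $v'_{r-j}\leq2p^{2r-2j}$ otherwise. Moreover $gh_0\in K_pA_jK_p$, so $ge_0=gh_0e_0\in p^{-j}L_p$.
\end{proof}

For $h\in H(\Aa)$ and an $\mcO$-lattice $M\subset W$, define the lattice
$$M_h=h_\infty^{-1}\big(W\cap h_{\rm fin}(M\otimes\widehat\Zz)\big)\subset\Cc^2 .$$
From now on $M=\mcO e_1\oplus N\mcO e_2$. For $d\mid\ell$ put $\mfb_d=d\mfp^2$, an ideal of norm $(dN')^2$.

Insert Lemma \ref{lemlocal} in \eqref{schur}. The constants in (1) and (2) multiply to $O(X)$. The bounds (3) multiply to a sum over $d\mid\ell$ with weights $O(\ell^\eps d^{-2})$. A coset $\gamma G'(\Qq)$ is determined by $\gamma e_0=\beta e_0+w_0$, and $w_0\neq0$. By \eqref{orbitN} and \eqref{orbitN'}, it contributes to the term $d$ only if
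$$w=(zx)_\infty^{-1}w_0\in\mfb_d^{-1}M_{zx}\quad\text{and}\quad\beta\in E\cap Q^{-1}z_{\rm fin}(\mcO\otimes\widehat\Zz).$$
The last set is a fractional ideal of norm $Q^{-2}$. Given $w$, the norm $\beta\ov\beta=t(w)$ is fixed, so the divisor bound leaves $O(Q^\eps(1+t)^\eps)$ choices for $\beta$. We conclude that
\begin{equation}\label{reduction}
J_{\rm off}\ll XQ^\eps\sum_{d\mid\ell}\frac1{d^2}\int_{[Z]}\int_{[G']}|\vphi'(x)|^2\sum_{\substack{0\neq w\in\mfb_d^{-1}M_{zx}\\ t(w)\geq0}}(1+t)^\eps\rho(w)^m\,dx\,dz .
\end{equation}
We call a term \emph{regular} if $\peter{w,w}\neq0$, and \emph{unipotent} otherwise.

\subsection{Counting lattice points}
Let $\mcE(\tau,s)=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Zz)}(\operatorname{Im}\gamma\tau)^s$ be the Eisenstein series of level one.

\begin{lemma}\label{lemcount}
Let $\mfb$ be a fractional ideal of norm $B^2$, let $z\in Z(\Aa)$ and $x\in G'(\Aa)$, and let $w$ run over the non-zero vectors of $\mfb^{-1}L'_{zx}$. For $R>0$ and $s>1$,
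$$\#\{w:\peter{w,w}\neq0,\ \|w\|\leq R\}\ll(BR)^4,\qquad\sum_{\peter{w,w}=0}\|w\|^{-2s}\ll_sB^{2s}\mcE(\tau_x,s).$$
\end{lemma}

\begin{proof}
Write $x=ag$ as in \eqref{ag}, scaled so that $|\det g|_\Aa=1$. Since $L'=\mcO\otimes\Zz^2$, our lattice is $\mathfrak a\otimes_\Zz\mathfrak l$. Here
$$\mathfrak l=g_\infty^{-1}(\Qq^2\cap g_{\rm fin}\widehat\Zz^2)\subset\Rr^2$$
has covolume one, and $\mathfrak a\subset\Cc$ is an $\mcO$-stable lattice of covolume $\asymp B^{-2}$. Up to complex homothety there are finitely many such $\mathfrak a$. So in a suitable basis $\theta_1,\theta_2$ of $\mathfrak a$ we have
$$w=\theta_1u_1+\theta_2u_2,\qquad u_1,u_2\in\mathfrak l,\qquad\|w\|\asymp(|u_1|+|u_2|)/B .$$
Moreover $\peter{w,w}$ is a non-zero multiple of $\det(u_1,u_2)$.

Suppose $\mathfrak l$ has two independent vectors of length at most $T$. Then its Voronoi cell, which has area one, lies in the disc of radius $T$. So $\mathfrak l$ has $O(T^2)$ vectors of length at most $T$. Taking $T\asymp BR$ gives the first bound.

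A non-zero dependent pair has the form $(r_1u,r_2u)$, with $u\in\mathfrak l$ primitive and $(r_1,r_2)\in\Zz^2\smallsetminus\{0\}$. The sum of $(|r_1|+|r_2|)^{-2s}$ converges, and $\sum_u|u|^{-2s}=2\mcE(\tau_x,s)$. This gives the second bound.
\end{proof}

\subsection{The unipotent terms}
\begin{prop}\label{propunip}
The unipotent terms contribute $O\big(X(kQ)^\eps N'^2/(kN)\big)$ to \eqref{reduction}.
\end{prop}

\begin{proof}
Let $s=1+\eps\leq2$. Here $t=1$, so Bernoulli's inequality gives
$$\rho(w)^m=(1+\|w\|^2/2)^{-m}\leq(1+m\|w\|^2/4)^{-2}\ll(k\|w\|^2)^{-s}.$$

If $N>1$, replace $x$ by $x\kappa$ and average over $\kappa\in K'_N$. This changes neither $\vphi'(x)$ nor $L'_{zx}$. The lattice $M_{zx\kappa}$ runs uniformly over $N+1$ sublattices of $L'_{zx}$, any two of which meet in $NL'_{zx}$. So the average of its characteristic function is at most $N^{-1}\mathbf 1_{L'_{zx}}+\mathbf 1_{NL'_{zx}}$. The same holds after multiplying the lattices by $\mfb_d^{-1}$, and it is trivially true for $N=1$. By Lemma \ref{lemcount}, the contribution is
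\begin{equation}\label{unip}
\ll XQ^\eps\sum_{d\mid\ell}\frac{(dN')^{2s}}{d^2k^sN}\int_{[G']}|\vphi'(x)|^2\mcE(\tau_x,s)\,dx .
\end{equation}

Haar measure on $[G']$ is $\SL_2(\Rr)$-invariant, so it projects to a multiple of hyperbolic measure. By \eqref{classical}, the integral in \eqref{unip} is the mean of $\mcE(\cdot,s)$ over $\Gamma_0(N')\backslash\Hh$ with weight $y^k|\phi'|^2$. Normalize $\phi'=\sum\lambda(n)n^{(k-1)/2}e^{2\pi in\tau}$ by $\lambda(1)=1$. Unfold the Eisenstein series, using the Fricke involution at the cusp $0$ if $N'>1$. By Deligne's bound,
$$\int y^k|\phi'|^2\mcE(\cdot,s)\leq(1+N'^s)\frac{\Gamma(k+s-1)}{(4\pi)^{k+s-1}}\sum_{n\ge1}\frac{\lambda(n)^2}{n^s}\ll N'^sk^{s-1}\frac{\Gamma(k)}{(4\pi)^k}.$$
On the other hand, Rankin's formula and the bound $L(1,\Sym^2\phi')\gg(kN')^{-\eps}$ of \cite{HL} give
$$\int y^k|\phi'|^2\asymp N'\frac{\Gamma(k)}{(4\pi)^k}L(1,\Sym^2\phi')\gg(kN')^{-\eps}N'\frac{\Gamma(k)}{(4\pi)^k}.$$
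So the mean is $O((kN')^{2\eps})$, and \eqref{unip} gives the proposition.
\end{proof}

\subsection{The regular terms}
\begin{prop}\label{propreg}
The regular terms contribute $O\big(XQ^{4+\eps}(1+N/Q^2)^{-(k-9)/4}\big)$ to \eqref{reduction}.
\end{prop}

\begin{proof}
On each $M_p$ the values $\peter{w,w}$ lie in $N\Zz_p$. Hence on $\mfb_d^{-1}M_{zx}$ they lie in $NQ^{-2}\Zz$, and a regular term has $|t-1|\geq N/Q^2$. Since $\|w\|^2\geq|t-1|$, the denominator of $\rho(w)$ is at least $2\max(1,t)$. Therefore
$$\rho(w)^2\leq\min(t,1/t)\leq(1+N/Q^2)^{-1}.$$
The inequality of the means also gives $\rho(w)^2\leq(1+\|w\|^2)^{-1}$. Use the first bound on $\rho^{m-9/2}$ and the second on $\rho^{9/2}$. As $t\leq1+\|w\|^2$, the sum over regular $w$ is
$$\ll\Big(1+\frac N{Q^2}\Big)^{-(k-9)/4}\sum_{\peter{w,w}\neq0}(1+\|w\|^2)^{-9/4+\eps}.$$
By Lemma \ref{lemcount} and dyadic summation, the last sum is $O((dN')^4)$, uniformly in $z$ and $x$. Since $\|\vphi'\|=1$, the proposition follows.
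\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Propositions \ref{propunip} and \ref{propreg} show that
\begin{equation}\label{off}
J_{\rm off}\ll X\mathcal R\qquad\text{for }U=I\text{ and for }U=K^*.
\end{equation}
With \eqref{RTF} and Proposition \ref{propid}, this proves \eqref{eqB}.

Let $A>0$ and $k\geq4A+9$. For $y>0$, Bernoulli's inequality gives
$$(1+y)^{(k-9)/4}\geq\Big(1+\frac{k-9}{4A}\,y\Big)^A\gg_A(ky)^A.$$
Hence
\begin{equation}\label{errorA}
\mathcal R\ll_A(kQ)^\eps\frac{N'^2}{kN}+Q^{4+\eps}\Big(\frac{Q^2}{kN}\Big)^A .
\end{equation}
In the range \eqref{range} take $A=4/\delta$. Then $\ell\mathcal R\ll_\delta(kN)^{2\eps-\delta}+(kN)^{-1}$, which tends to zero if $\eps<\delta/2$.\qed

\section{\bf Averaging over Forms of Exact Level $N$}\label{secnew}

In this section and the next, implied constants may also depend on $N'$. Write $\mcM(U)=\mcM(U,1)$. This is the squared norm of the linear form $\mcP(\cdot,\vphi')$ on $\mcV(U)$. Since $k\geq10$, we may take $A=1/4$ in \eqref{errorA}. Thus
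\begin{equation}\label{MI}
\mcM(I)=\frac X{\vol[Z]}\big(1+O((kN)^{-1/4})\big).
\end{equation}

\begin{prop}\label{propold}
If $N>1$, then $\sum_{\pi\in\Ak(N)\smallsetminus\Akn(N)}w_\pi\ll XN^{-1/4}$.
\end{prop}

\begin{proof}
Let $\mcV(K_N)$ be the space of forms of level one. By the description of the Steinberg representation in \S\ref{sectrees},
\begin{equation}\label{oldnew}
\mcV(I)=\big(\mcV(K_N)+\mcV(K^*)\big)\oplus\bigoplus_{\pi\in\Akn(N)}(\pi\cap\mcV(I)),
\end{equation}
and the direct sums are orthogonal. We must bound the squared norm of $\mcP(\cdot,\vphi')$ on the first summand.

Let $\vphi_1\in\mcV(K_N)$ and $\vphi_2\in\mcV(K^*)$. By \eqref{angles}, $|\peter{\vphi_1,\vphi_2}|\leq\sqrt{2/3}\,\|\vphi_1\|\|\vphi_2\|$. It follows that $\|\vphi_1\|^2+\|\vphi_2\|^2\leq6\|\vphi_1+\vphi_2\|^2$. By Cauchy--Schwarz, the squared norm in question is at most $6(\mcM(K_N)+\mcM(K^*))$.

Now \eqref{MI} at level one gives $\mcM(K_N)\ll k^2\ll X/N^2$. Proposition \ref{propid} and \eqref{off} give $\mcM(K^*)\ll X(N^{-1}+(kN)^{-1/4})$.
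\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}
If $C$ is large enough, \eqref{MI} and Proposition \ref{propold} give
\begin{equation}\label{newsum}
\sum_{\pi\in\Akn(N)}w_\pi\asymp X\asymp(kN)^2 .
\end{equation}
By Proposition \ref{propII}, the sum in Theorem \ref{thmA} is then $\asymp(kN)^3$. By Proposition \ref{weyl} below, so is $|\Akn(N)|$.\qed

\section{\bf Amplification and Non-vanishing}\label{secamp}

\subsection*{Proof of Theorem \ref{thmU}}
Take $A=1/4$, or $A=6$ if $k>32$, and put $T=(kN)^{A/(17+8A)}$. The exponent is $1/76$ or $6/65$. By \eqref{MI}, $\sum_\pi w_\pi\ll X$, so we may assume that $T$ is large. Let $\mathcal L$ be the set of inert primes $p\neq N$ in $[T/2,T]$. Then $|\mathcal L|\asymp T/\log T$.

Fix $\pi_0\in\Ak(N)$. Formula \eqref{mac1} gives
$$\lambda_{\pi_0}(p)^2-\lambda_{\pi_0}(p^2)=1+p^{-3}+(p^{-1}-p^{-2})\lambda_{\pi_0}(p).$$
So for each $p\in\mathcal L$ there are $\ell_p\in\{p,p^2\}$ and a sign $x_p$ with $x_p\lambda_{\pi_0}(\ell_p)\geq1/2$. By positivity,
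$$\frac{|\mathcal L|^2}4w_{\pi_0}\leq\sum_{\pi\in\Ak(N)}w_\pi\Big(\sum_{p\in\mathcal L}x_p\lambda_\pi(\ell_p)\Big)^2 .$$
Expand the square. Each diagonal term is $O(X)$, by temperedness. Each other term is, up to sign, the sum \eqref{eqB} with $\ell=\ell_p\ell_{p'}\in[T^2/4,T^4]$. By \eqref{errorA} it is
$$\ll X\Big(\frac1{T^2}+\frac{(kT)^\eps}{kN}+\frac{T^{16+8A+\eps}}{(kN)^A}\Big)\ll XT^{-1+\eps}.$$
Hence $w_{\pi_0}\ll XT^{-1+\eps}$.\qed

\subsection*{Proof of Theorem \ref{thmNV}}
By \eqref{newsum} and Theorem \ref{thmU}, the number of $\pi\in\Akn(N)$ with $w_\pi\neq0$ is $\gg(kN)^\delta$. Each has a non-zero central value, by Proposition \ref{propII}.\qed

\appendix
\section{\bf The Size of the Family}

\begin{prop}\label{weyl}
There is $C=C(E)$ such that $|\Akn(N)|\asymp(kN)^3$ whenever $k+N\geq C$ and either $N=1$ or $N\geq C$.
\end{prop}

\begin{proof}
We may take $\ell=N'=1$. We show that
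$$\dim\mcV(U)\ll k^3/\vol U\quad(U=K_N,I,K^*),\qquad\dim\mcV(I)\gg(kN)^3,$$
the second for $k+N$ large. This suffices, by \eqref{vols} and \eqref{oldnew}.

\emph{Upper bound.} There is an algebraic representation $\mathcal F$ of $G$, of dimension $(m-2)(m+1)(2m-1)/2$, with $H^2(\mathfrak g,K_\infty;D^\Lambda\otimes\mathcal F)\neq0$ \cite[II.5]{BW}. Shrink $\prod_pU_p$ by a principal congruence condition modulo a prime in $\{3,5\}\smallsetminus\{N\}$. The index is bounded. The resulting locally symmetric space $Y$ is a union of non-compact arithmetic manifolds, of total volume $O(1/\vol U)$.

Cuspidal cohomology injects into ordinary cohomology \cite{Bor81}, so $\dim\mcV(U)\leq\dim H^2(Y,\mathcal F)$. A non-compact arithmetic quotient of the ball by a torsion-free group is homotopy equivalent to a simplicial complex of bounded degree with $O(\text{volume})$ vertices \cite[Theorem 1.5(1)]{Gel}; see also \cite{GV}. Hence $\dim H^2(Y,\mathcal F)\ll\dim\mathcal F/\vol U$.

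\emph{Lower bound.} Let $K_{\rm fin}=\prod_pK_p$ and $\Gamma=(G(\Qq)\cap Z(\Aa_{\rm fin})K_{\rm fin})/Z(\Qq)$. This is a discrete subgroup of $G(\Rr)/Z(\Rr)$. Let $\chi_N(\gamma)$ be the number of isotropic lines in $L/NL$ fixed by $\gamma$, with $\chi_1=1$. These lines correspond to the cosets in $K_N/I$, so $\chi_N(1)\asymp N^3$.

Fix a compact set $\Omega\subset G(\Rr)$ of positive measure. Integrate the kernel of \S\ref{secRTF} at the points $(zx,x)$, for $z\in[Z]$ and $x\in\Omega\times K_{\rm fin}$. This gives
$$\vol[Z]\int_{\Omega\times K_{\rm fin}}\sum_{\vphi\in\mcB_k(N)}|\vphi(x)|^2dx=d_\Lambda\,\chi_N(1)\int_\Omega\sum_{\gamma\in\Gamma}\frac{\chi_N(\gamma)}{\chi_N(1)}\,\ov{c(y^{-1}\gamma y)}\,dy .$$
The left side is $O(\dim\mcV(I))$.

Fix $\gamma\neq1$. For large $N$ it is not scalar modulo $N$, so it fixes $O(N^2)$ lines and $\chi_N(\gamma)/\chi_N(1)\to0$. By \eqref{dominate}, $c(y^{-1}\gamma y)\to0$ as $k\to\infty$, unless $\gamma$ fixes the line through $ye_-$. That happens only for a null set of $y$. By \eqref{dominate} again, dominated convergence applies. So the integral on the right tends to $\vol\Omega$ as $k+N\to\infty$, and $\dim\mcV(I)\gg d_\Lambda N^3$.
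\end{proof}

\renewcommand\refname{\bf References}
\end{document}
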